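\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\cs}{c^{\mathrm{sta}}}
\newcommand{\cd}{c^{\mathrm{dyn}}}

\title{When Is Summarized Advice Enough?\\
\normalsize A Complete Characterization and the Size of the Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent When does a single final report motivate a forecaster to learn as much as any dynamic contract can? In the Poisson learning model of Li and Libgober, we give a necessary and sufficient condition that covers every learning technology, prior and duration of effort. If no signal is conclusive, beliefs drift, and at least three periods of effort are sought, dynamic contracts give strictly stronger incentives exactly when some signal moves beliefs further in the direction of the drift than silence does. With conclusive signals, the answer can switch at one threshold prior. We also construct an optimal scoring rule and an optimal dynamic contract in every environment. To match a dynamic contract over $\tau$ periods, a scoring rule needs at most $(\tau+5)/3$ times the reward budget, and no factor below $\tau/3$ suffices in general.
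\end{abstract}

\noindent{\small\textbf{Keywords---} Forecasting, scoring rules, dynamic moral hazard, Poisson learning.}

\noindent{\small\textbf{JEL---} D82, D83, D86}

\section{Introduction}

\subsection{Overview}

This paper determines when the timing of a forecaster's report is worth contracting on. The question is due to \citet{LL}, henceforth LL. They compare \emph{scoring rules}, which ask for one report after learning ends, with \emph{dynamic contracts}, whose reward options expire over time.

LL give sufficient conditions on both sides. A scoring rule maximizes effort if silence is uninformative, if every signal reveals the state, or if there is only one kind of signal (their Theorems 2--4). It fails to do so if there are two noisy signals, the prior is below $1/2$, effort is cheap enough, the horizon is long enough, and beliefs drift slowly enough (their Theorem 5). These conditions leave most environments undecided. We decide all of them, and we measure how much a scoring rule can lose.

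\subsection{Model Summary}

An agent can pay a cost $c$ in each period to search for evidence on a binary state. Evidence arrives at most once. While none arrives, his belief drifts toward state $0$. Effort and evidence are private. A designer offers menus of state-contingent rewards in $[0,1]$ and wants the search to last as long as possible. We compare $\cs_\tau$ and $\cd_\tau$, the highest costs at which scoring rules and dynamic contracts sustain $\tau$ periods of search.

\subsection{Results and Intuition}

Two kinds of signals matter. An \emph{overshooting} signal favors state $0$ more strongly than a period of silence does. A \emph{contrary} signal favors state $1$. Our main result, Theorem~\ref{thm:main}, says that for every $\tau\ge3$ the equality $\cs_\tau=\cd_\tau$ holds at exactly the priors $D$ listed in Table~\ref{tab:main}.

\begin{table}[h]
\centering
\begin{tabular}{l|cc}
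 & \multicolumn{2}{c}{Contrary signals}\\
Overshooting signals & all conclusive & some noisy\\ \hline
none & every $D$ & every $D$\\
present, all conclusive & every $D$ & $D\ge D^*_\tau$\\
some noisy & $D\le D^*_\tau$ & no $D$
\end{tabular}
\caption{\footnotesize Priors at which scoring rules are as strong as dynamic contracts, when beliefs drift and $\tau\ge3$. The threshold $D^*_\tau\in[1/2,1)$ is defined in Lemma~\ref{lem:threshold}.}
\label{tab:main}
\end{table}

The single-signal and perfect-learning theorems of LL are special cases of the three cells marked ``every $D$.'' The bottom right cell shows that a gap needs no slow drift, no long horizon and no restriction on the prior. The cell above it revises an informal conclusion of LL, who attribute the gains from dynamic contracts to imperfect signals in the direction of the drift. Gains also arise when all such signals are conclusive.

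The argument starts from the fact that the designer may as well make each period of effort pay for itself (Lemma~\ref{lem:one}). This leads to a formula for an optimal scoring rule (Theorem~\ref{thm:static}). That rule needs a certain range of rewards in each state, and it is feasible when both ranges are at most one. Dynamic contracts help precisely when they can reduce every range that binds. They do so with an expiring option, which pays well for an early overshooting signal and is gone before silence takes the agent to the same belief. Issuing such options greedily gives an optimal dynamic contract (Theorem~\ref{thm:greedy}).

The loss from summarized advice can be large (Theorem~\ref{thm:gap}). The worst-case ratio $\cd_\tau/\cs_\tau$ lies between $\tau/3$ and $(\tau+5)/3$. For every horizon $T\ge3$, there is also an environment in which a dynamic contract obtains $T$ periods of effort and scoring rules obtain only two.

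\subsection{Related Literature}

From LL we take the model, the reduction to shrinking menus and stopping strategies, and the cutoff costs. They also show that scoring rules suffice for two periods, and they describe the shape of optimal dynamic contracts up to the path of no-information rewards. Their convexification of no-information payoffs and their myopic-incentive contract both reappear, in modified form, in our proof of Theorem~\ref{thm:gap}.

The design of scoring rules for effort goes back to \citet{Osband}. \citet{LHSW} show that a V-shaped rule is optimal for one effort decision, which is the one-period case of Theorem~\ref{thm:static}. \citet{CY} maximize the smallest gain from effort over a set of information structures, and for finite sets they find a piecewise linear optimum by linear programming. Lemma~\ref{lem:one} turns our static problem into an instance of theirs, and we solve this instance explicitly. The solution is built from an expected absorption time. A similar link between expected sampling time and convex functions of the posterior appears in the study of information costs by \citet{MS}.

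Other models of contracting for sequential learning include those of \citet{GM}, \citet{NNW} and \citet{HLi}. The last finds that pay need not depend on reported findings when the project's success is contractible. These papers do not characterize static implementation in the model studied here.

\section{Model}

The state is $\theta\in\{0,1\}$, and $D\in(0,1)$ is the common prior that $\theta=1$. The state becomes contractible after period $T$. There is no discounting.

\subsection{Information Acquisition}

In each period $1,\dots,T$ the agent may privately work at cost $c>0$. Work in state $\theta$ produces a signal $s$ from a finite set $S$ with probability $\lambda^s_\theta$, after which learning ends. Every signal has positive probability in some state. Let $\lambda_\theta=\sum_{s\in S}\lambda^s_\theta$. With probability $\lambda^N_\theta=1-\lambda_\theta$ the agent sees the null signal $N$.

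Label the states so that $\lambda_0\le\lambda_1$. If $\lambda_0=\lambda_1$, a scoring rule maximizes effort by Theorem 2 of LL. If $\lambda_1=1$, nothing is left to learn after one period, so the same is true. We therefore assume throughout that $\lambda_0<\lambda_1<1$. After $t$ null signals, the odds and the probability of state $1$ are
\[
z_t=\frac{D}{1-D}\,\rho^t,\qquad \mu_t=\frac{z_t}{1+z_t},\qquad\text{where }\rho=\frac{1-\lambda_1}{1-\lambda_0}\in(0,1).
\]

\begin{definition}[Types of Signals]\,\\
Let $\ell_s=\lambda^s_1/\lambda^s_0\in[0,\infty]$. A signal $s\in S$ is \emph{overshooting} if $\ell_s<\rho$ and \emph{contrary} if $\ell_s>1$. It is \emph{conclusive} if $\ell_s\in\{0,\infty\}$ and \emph{noisy} otherwise.
\end{definition}

At belief $\mu$, outcome $s\in S\cup\{N\}$ has probability $\pi^s(\mu)=(1-\mu)\lambda^s_0+\mu\lambda^s_1$ and leads to the posterior $\mu^s=\mu\lambda^s_1/\pi^s(\mu)$. Thus $s$ overshoots exactly when $\mu_t^s<\mu_{t+1}$. For a function $f$ on $[0,1]$, write
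\[
\E f(\mu)=\sum_{s\in S\cup\{N\}}\pi^s(\mu)f(\mu^s),\qquad \Delta f=\E f-f.
\]

\subsection{Contracting}

We identify a reward $r=(r_0,r_1)\in[0,1]^2$ with the affine function $r(\mu)=(1-\mu)r_0+\mu r_1$. A \emph{contract} is a sequence of nonempty compact menus $\M_0\supseteq\M_1\supseteq\cdots$ of rewards. The agent makes one irrevocable choice, and $\M_t$ is available at the end of period $t$.\footnote{LL set $\M_0=\M_1$. This makes no difference, since replacing $\M_0$ by $\M_1$ only relaxes the constraints below.} Let
\[
U_t(\mu)=\max_{r\in\M_t}r(\mu),\qquad u_t=U_t(\mu_t).
\]

By Lemmas 1 and 2 of LL, shrinking menus are without loss, and the agent can be taken to work until a signal arrives or a chosen stopping time is reached. Ties are broken toward later stopping. Given a target $\tau$, his continuation values are $V_\tau=u_\tau$ and
\[
V_t=-c+\sum_{s\in S}\pi^s(\mu_t)U_{t+1}(\mu_t^s)+\pi^N(\mu_t)V_{t+1}.
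\]
The contract \emph{sustains} $\tau$ if
\begin{equation}\label{eq:IC}
V_t\ge u_t\qquad\text{for }0\le t<\tau. \tag{IC}
\end{equation}
Every contract sustains the stopping time it induces, and a contract that sustains $\tau$ induces a stopping time of at least $\tau$. Maximum effort is therefore the largest $\tau\le T$ that some contract sustains.

\subsection{Static Implementation}

A contract is a \emph{scoring rule} if all its menus coincide, and we call its function $U$ the expected score. Let $\cd_\tau$ be the largest cost at which some contract sustains $\tau$, and let $\cs_\tau\le\cd_\tau$ be the largest cost at which some scoring rule does. Both are values of finite linear programs (LL, Sections 3.4 and 4), and all lower costs are feasible as well.

\medskip
\noindent\textbf{Main Question:} \emph{For which technologies, priors and targets is $\cs_\tau=\cd_\tau$?}

\section{Structures of Optimal Contracts}

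From now on we fix a target $\tau$ and write $n=\tau-1$. The agent must be willing to work at the beliefs $\mu_0>\dots>\mu_n$. Proofs not given in the text are in the appendices.

\subsection{Simplifying Effort Incentives to One Period}

Constraint \eqref{eq:IC} allows a loss in one period to be repaid by later rents. The designer gains nothing from this freedom.

\begin{lemma}[One-period Constraints Are Without Loss]\label{lem:one}\,\\
Any contract satisfying
\begin{equation}\label{eq:one}
\E U_{t+1}(\mu_t)-u_t\ge c\qquad\text{for }0\le t\le n \tag{IC-1}
\end{equation}
sustains $\tau$. Conversely, if some contract sustains $\tau$, then some contract satisfies \eqref{eq:one}. The converse also holds within the class of scoring rules.
\end{lemma}

Intuitively, if the agent strictly prefers to work, the designer can add his net payoff from working to the menu as a further option. At earlier dates he could already obtain this payoff by working, so the option creates no new temptation.

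The lemma shows that both cutoffs are nonincreasing in $\tau$. Hence scoring rules fall short of maximum effort at cost $c$ and horizon $T$ if and only if
\begin{equation}\label{eq:fail}
\cs_\tau<c\le\cd_\tau\qquad\text{for some }\tau\le T.
\end{equation}

\subsection{The Effort-Maximizing Scoring Rule}

Call a function \emph{grid-linear} if it is affine between consecutive points of the grid $\{0,\mu_n,\dots,\mu_0,1\}$. Consider the following auxiliary Markov chain on this grid. From $\mu_t$, draw the posterior produced by one period of work. Then round it at random to a neighboring grid point, preserving its mean. The points $0$ and $1$ are absorbing. Let $H(\mu_t)$ be the expected number of steps to absorption, and extend $H$ to a grid-linear function with $H(0)=H(1)=0$. Define
\[
B_0=\frac{H(\mu_0)}{1-\mu_0},\qquad B_1=\frac{H(\mu_n)}{\mu_n}.
\]
To compute these numbers, put
\begin{equation}\label{eq:K}
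K(y)=\sum_{s\in S\cup\{N\}}(y\lambda^s_0-\lambda^s_1)^+-(y-1)^+,\qquad \kappa_i=K(\rho^i)\quad(i\in\mathbb Z).
\end{equation}

\begin{theorem}[Optimal Scoring Rule]\label{thm:static}\,\\
We have $\cs_\tau=1/\max\{B_0,B_1\}$. For every $c\le\cs_\tau$, the function $1-cH$ is the expected score of a scoring rule that sustains $\tau$. Moreover, the linear system
\begin{equation}\label{eq:nu}
\sum_{j=0}^n\kappa_{j-t}\,\nu_j=\frac1{\mu_t},\qquad t=0,\dots,n,
\end{equation}
has a unique solution, this solution is nonnegative, and
\[
H(\mu)=\sum_{j=0}^n\nu_j\min\{\mu,(1-\mu)z_j\},\qquad B_0=\sum_{j=0}^n z_j\nu_j,\qquad B_1=\sum_{j=0}^n\nu_j.
\]
\end{theorem}

This rule keeps the agent indifferent between working and stopping in each of the $\tau$ periods. Its rewards in state $\theta$ range from $1-cB_\theta$ to $1$, so we call $B_\theta$ the \emph{state-$\theta$ budget}. The prior determines which budget is larger.

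\begin{lemma}[Threshold Prior]\label{lem:threshold}\,\\
There are nonnegative, nonzero vectors $\alpha$ and $\beta$, independent of $D$, such that
\[
B_0=\sum_{t=0}^n\alpha_t(1+z_t),\qquad B_1=\sum_{t=0}^n\beta_t(1+1/z_t).
\]
They are the unique solutions of
\begin{equation}\label{eq:dual}
\sum_{t=0}^n\alpha_t\,\rho^{t-j}\kappa_{j-t}=1,\qquad \sum_{t=0}^n\beta_t\,\kappa_{j-t}=1,\qquad j=0,\dots,n.
\end{equation}
The difference $B_0-B_1$ is strictly increasing in $D$ and vanishes at a unique prior $D^*_\tau\in[1/2,1)$.
\end{lemma}

In particular, the odds at the threshold solve a quadratic equation.

\subsection{The Effort-Maximizing Dynamic Contract}

\begin{definition}[Greedy Contract]\,\\
Let $\M^*_0=\{r\in[0,1]^2:r(\mu_0)\le\mu_0\}$. Given $\M^*_t$, let
\[
\M^*_{t+1}=\{r\in\M^*_t:r(\mu_{t+1})\le v\},
\]
where $v$ is the smallest number with $v\ge\mu_{t+1}$ for which \eqref{eq:one} holds at $t$. If there is no such number, the construction stops and the menu stays at $\M^*_t$.
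\end{definition}

\begin{theorem}[Optimal Dynamic Contract]\label{thm:greedy}\,\\
The greedy construction completes $\tau$ steps if and only if $c\le\cd_\tau$. Hence the greedy contract maximizes effort for every horizon $T$.
\end{theorem}

The contract always offers $(0,1)$, together with opportunities to trade reward in state $1$ for reward in state $0$. At each date it keeps as few of the old, generous trades as current incentives permit. It offers the rest of the budget at the current odds.

Theorems~\ref{thm:static} and \ref{thm:greedy} give both endpoints of the intervals in \eqref{eq:fail}. It remains to say, in terms of primitives, when these intervals are nonempty.

\section{A Numerical Illustration}

Let $S=\{L,R\}$, with $(\lambda^L_0,\lambda^L_1)=(1/4,0)$ and $(\lambda^R_0,\lambda^R_1)=(1/4,3/4)$. Then $\rho=1/2$. Signal $L$ is overshooting and conclusive, while $R$ is contrary and noisy. Take $D=1/2$ and $\tau=3$. We have
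\[
(\mu_0,\mu_1,\mu_2)=\left(\tfrac12,\tfrac13,\tfrac15\right),\qquad (\kappa_{-2},\dots,\kappa_2)=\left(0,\tfrac14,\tfrac12,\tfrac18,\tfrac1{16}\right).
\]
System \eqref{eq:nu} gives $\nu=(56,68,216)/25$. Thus $B_0=144/25$, $B_1=68/5$, and $\cs_3=5/68\approx0.0735$.

Now measure rewards in units of $1/166$. Offer $(0,166)$, $(14,152)$, $(36,108)$ and $(63,0)$ at all dates, and let the further option $(90,0)$ expire after period $1$. At the three beliefs, stopping is worth $83$, $60$ and $50.4$. One more period of work gives expected rewards of $96$, $73$ and $63.4$. This contract therefore sustains three periods at cost $13/166\approx0.0783$. It beats every scoring rule, although the only signal in the direction of the drift reveals the state.\footnote{Theorem~\ref{thm:main} also confirms that there is a gap in the ten-period example in Section 4 of LL. We have not been able to reproduce the range of costs quoted there: an approximate hand solution of \eqref{eq:nu} gives $\cs_{10}\approx0.029$. None of our results uses these figures.}

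\section{When Scoring Rules Implement Maximum Effort}

Consider two conditions on the technology.
\begin{itemize}
\item[(A0)] No overshooting signal is noisy.
\item[(A1)] There is no overshooting signal, or no contrary signal is noisy.
\end{itemize}

\begin{theorem}[Characterization of Static Implementation]\label{thm:main}\,\\
If $\tau\le2$, then $\cs_\tau=\cd_\tau$. If $\tau\ge3$, then $\cs_\tau=\cd_\tau$ if and only if
\[
\text{\emph{(A0)} holds and }D\ge D^*_\tau,\qquad\text{or}\qquad\text{\emph{(A1)} holds and }D\le D^*_\tau.
\]
\end{theorem}

Table~\ref{tab:main} spells out the cases. Combining the theorem with \eqref{eq:fail} identifies the technologies for which timing never matters.

\begin{corollary}[Environments in Which Summarized Advice Always Suffices]\,\\
A scoring rule maximizes effort for every prior, cost and horizon if and only if there is no overshooting signal, or all overshooting and all contrary signals are conclusive. Otherwise, for every $T\ge3$, there is an open interval of priors at each of which scoring rules fall short on an open interval of costs.
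\end{corollary}

The case $\tau\le2$ is due to LL. It also follows from Lemma~\ref{lem:one}, because the constant menu $\M_1$ inherits \eqref{eq:one} at $t=0$ and $t=1$. For $\tau\ge3$, the ``if'' part of Theorem~\ref{thm:main} follows from Theorem~\ref{thm:static}, Lemma~\ref{lem:threshold} and the next result.

\begin{proposition}[Budgets That Timing Cannot Reduce]\label{prop:upper}\,\\
If \emph{(A0)} holds, then $\cd_\tau\le1/B_0$. If \emph{(A1)} holds, then $\cd_\tau\le1/B_1$.
\end{proposition}

A signal that does not overshoot leaves the agent's belief weakly above the current no-information belief. His payoff there is limited by the stopping payoffs at the current and earlier dates, just as under a scoring rule. A conclusive overshooting signal escapes this limit, but it cannot be paid more than $1$, so it is of no use when the state-$0$ budget binds. Finally, if no contrary signal is noisy, the state-$1$ budget is set by the last period alone, where timing has no role.

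\section{Insufficiency in All Remaining Cases}

The ``only if'' part of Theorem~\ref{thm:main} is the following statement.

\begin{proposition}[Strict Gains from Timing]\label{prop:strict}\,\\
Let $\tau\ge3$. Suppose that for each $\theta\in\{0,1\}$, either \emph{(A$\theta$)} fails or $B_\theta<B_{1-\theta}$. Then $\cd_\tau>\cs_\tau$.
\end{proposition}

The proof has two steps.

\medskip
\noindent\textbf{Step One: Creating slack in the first period.} The optimal scoring rule gives the same gain from effort at $\mu_1$ and $\mu_2$, so its expected score must bend somewhere below $\mu_1$. An option that expires after period $1$ can pay more than the rule in that region without raising any stopping payoff. An overshooting signal in period $1$ collects the difference.

\medskip
\noindent\textbf{Step Two: Passing the slack to later periods.} A scoring rule that ignores period $1$ needs a strictly smaller state-$0$ budget. It also needs a strictly smaller state-$1$ budget if some contrary signal is noisy. Mixing a little of this rule into the contract from Step One makes every constraint slack.

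\section{Additional Observations and Final Thoughts}

\subsection{The Value of Dynamic Contracts in the Worst Case}

Raising the reward cap from $1$ to $b$ has the same effect as dividing $c$ by $b$. The ratio $\cd_\tau/\cs_\tau$ is therefore the factor by which the cap must grow for a scoring rule to match the best dynamic contract.

\begin{theorem}[Worst-case Loss from Summarized Advice]\label{thm:gap}\,
\begin{enumerate}
\item For every technology, prior and target $\tau$,
\[
\frac{\cd_\tau}{\cs_\tau}\le\min\left\{\frac{2}{1-\rho},\;1+\frac{\tau}{2+\rho}\right\}\le\frac{\tau+5}{3}.
\]
\item For every $\tau$, the supremum of this ratio over two-signal technologies at $D=1/2$ is at least $\tau/3$.
\item For every $T\ge3$, there are a two-signal technology and a cost for which, at $D=1/2$, a dynamic contract induces $T$ periods of effort and the best scoring rule induces exactly two.
\end{enumerate}
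\end{theorem}

Slow drift is thus necessary for a large ratio, although it is not necessary for a gap. The linear growth has a simple source. A dynamic contract can reuse its whole budget at each new belief, while a scoring rule must divide the budget among all the beliefs. Part 3 is the largest possible separation in stopping times, since scoring rules lose nothing for $\tau\le2$.

\subsection{Final Remarks}

Whether summarized advice suffices for a given target depends on a few qualitative features of the evidence and on at most one threshold for the prior. Some questions remain open. We have located the worst-case ratio only to within an additive $5/3$. In our extreme examples the null signal is rare, so they separate stopping times much more than expected total effort. Finally, like LL's main model, ours excludes random messages from the designer. Allowing them would require an objective richer than a single stopping time.

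\appendix

\section{Effort-Maximizing Contracts}

\subsection{Preliminaries}

The operator $\E$ is linear and monotone. It fixes affine functions and leaves the values at $0$ and $1$ unchanged. It also preserves convexity, because $\pi^s(\mu)r(\mu^s)$ is affine in $\mu$ whenever $r$ is affine. If $f$ is convex, then $\Delta f\ge0$. If $f$ is in addition affine on $[0,m]$, then $\Delta f$ is convex on $[0,m]$ and vanishes at $0$. This observation and its mirror image give, for convex $f$,
\begin{align}
f\text{ affine on }[0,m]&\implies \Delta f(\mu)/\mu\text{ is nondecreasing on }(0,m],\label{eq:left}\\
f\text{ affine on }[m,1]&\implies \Delta f(\mu)/(1-\mu)\text{ is nonincreasing on }[m,1).\label{eq:right}
\end{align}
Since rewards are nonnegative, the value $U$ of any menu satisfies
\begin{equation}\label{eq:box}
U(\mu)\ge(1-\mu)U(0),\qquad U(\mu)\ge\mu U(1).
\end{equation}

Let $\phi_z(\mu)=((1-\mu)z-\mu)^+$. This is the value of an option to trade one unit of reward in state $1$ for $z$ units in state $0$. Direct calculation gives
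\begin{equation}\label{eq:bet}
\Delta\phi_z(\mu_t)=\mu_tK(z/z_t),\qquad\text{and so}\qquad \E\phi_{z_{t+1}}(\mu_t)=\kappa_1\mu_t.
\end{equation}
By \eqref{eq:K}, $K$ is nonnegative, convex and nondecreasing on $[0,1]$. For $y\ge1$ it equals $\sum_s(\lambda^s_1-y\lambda^s_0)^+$, which is nonnegative and nonincreasing. Also $\kappa_0\ge\lambda_1-\lambda_0>0$.

\subsection{One-period Constraints}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
Whenever $V_{t+1}\ge u_{t+1}$, we have
\begin{equation}\label{eq:V}
V_t\ge\E U_{t+1}(\mu_t)-c,
\end{equation}
with equality if $V_{t+1}=u_{t+1}$. Backward induction then shows that \eqref{eq:one} implies \eqref{eq:IC}.

For the converse, take all contracts (respectively, all scoring rules) that sustain $\tau$, and let $\M_t$ be the closure of the union of their date-$t$ menus. For this largest contract, $u_t$ is the supremum of the individual stopping payoffs, and $V_t$ is at least each individual continuation value. Hence it sustains $\tau$. We show that $V_t=u_t$ for all $t$, which gives \eqref{eq:one} by the equality case of \eqref{eq:V}.

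Suppose not, and let $t\le n$ be the last date with $V_t>u_t$. For each $s\in S\cup\{N\}$, choose $r^s\in\M_{t+1}$ optimal at $\mu_t^s$. Define
\[
w_\theta=\sum_{s\in S\cup\{N\}}\lambda^s_\theta r^s_\theta-c,\qquad\text{so that}\qquad w(\mu)=\sum_{s\in S\cup\{N\}}\pi^s(\mu)r^s(\mu^s)-c.
\]
Then $w(\mu_t)=V_t>u_t$, so $w\notin\M_t$. Clearly $w_\theta\le1$. Every $r^s$ lies in $\M_t$, so
\[
w(\mu_t)>u_t\ge\sum_s\lambda^s_0r^s(\mu_t)\ge(1-\mu_t)w_0.
\]
Thus $w_1>0$. Using the weights $\lambda^s_1$ instead gives $w_0>0$. So $w$ is an admissible reward.

Add $w$ to $\M_k$ for every $k\le t$ (respectively, to every menu). For each such $k\le n$, all the $r^s$ belong to $\M_{k+1}$. By \eqref{eq:V}, $w(\mu_k)\le\E U_{k+1}(\mu_k)-c\le V_k$. Thus no stopping payoff in \eqref{eq:IC} rises above the old continuation value, and continuation values do not fall. The enlarged contract sustains $\tau$, which contradicts maximality.
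\end{proof}

\subsection{Scoring Rules}

From any interior grid point, a run of null signals followed by rounding leads the auxiliary chain to $0$ with positive probability. So the chain is absorbed in finite expected time. Let $G(i,t)$ be the expected number of visits to $\mu_t$ starting from $\mu_i$, counting the initial position. Then $H(\mu_i)=\sum_tG(i,t)$.

\begin{lemma}\label{lem:chain}
The function $H$ is concave, and $\Delta H(\mu_t)=-1$ for $0\le t\le n$. If $f$ is convex or grid-linear, then for $0\le i\le n$,
\begin{equation}\label{eq:green}
\sum_{t=0}^nG(i,t)\,\Delta f(\mu_t)\le(1-\mu_i)f(0)+\mu_if(1)-f(\mu_i),
\end{equation}
with equality if $f$ is grid-linear.
\end{lemma}

\begin{proof}
If $f$ is grid-linear, its expected change in one step from $\mu_t$ is $\Delta f(\mu_t)$. In particular, $\Delta H(\mu_t)=-1$. The chain is a bounded martingale, so from $\mu_i$ it ends at $1$ with probability $\mu_i$. Summing the expected changes gives equality in \eqref{eq:green}. A convex $f$ lies below its grid-linear interpolation and agrees with it on the grid, which gives the inequality.

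For concavity, let $H^0=0$. Let $H^{m+1}$ be the grid-linear function that vanishes at $0$ and $1$ and equals $1+\E H^m$ at the other grid points. If $H^m$ is concave, so is $1+\E H^m$. Interpolating it and lowering its two endpoint values preserves concavity. Now $H^m(\mu_i)$ is the expectation of the absorption time truncated at $m$. Hence $H^m\to H$, and $H$ is concave.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:static} and Lemma~\ref{lem:threshold}]
Suppose a scoring rule sustains $\tau$. By Lemma~\ref{lem:one}, we may assume $\Delta U(\mu_t)\ge c$ for all $t\le n$. Then \eqref{eq:green} and \eqref{eq:box} give $cH(\mu_i)\le\min\{\mu_i,1-\mu_i\}$. Taking $i=0$ and $i=n$ yields $cB_0\le1$ and $cB_1\le1$.

Conversely, suppose these two inequalities hold. The convex function $U=1-cH$ is the maximum of its affine pieces. As we go through the pieces from left to right, $r_1$ rises from $1-cB_1$ to $1$, and $r_0$ falls from $1$ to $1-cB_0$. So the pieces form an admissible menu. It satisfies \eqref{eq:one} with equality.

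Next let $\psi_j(\mu)=\min\{\mu,(1-\mu)z_j\}=(1-\mu)z_j-\phi_{z_j}(\mu)$. This concave function has a single kink, at $\mu_j$. Hence $\psi_0,\dots,\psi_n$ form a basis of the grid-linear functions that vanish at $0$ and $1$. We can write $H=\sum_j\nu_j\psi_j$, and $\nu\ge0$ by concavity. By \eqref{eq:bet}, the equations $\Delta H(\mu_t)=-1$ are \eqref{eq:nu}. Evaluating $H$ at $\mu_0$ and $\mu_n$ gives the formulas for $B_0$ and $B_1$ in the theorem.

Applying \eqref{eq:green} to $-\psi_j$ gives
\begin{equation}\label{eq:matrix}
\sum_{t=0}^nG(i,t)\,\mu_t\kappa_{j-t}=\psi_j(\mu_i).
\end{equation}
The matrix on the right is invertible, so $(\kappa_{j-t})_{t,j}$ is invertible. Thus \eqref{eq:nu} and both systems in \eqref{eq:dual} have unique solutions. The cases $i=0$ and $i=n$ of \eqref{eq:matrix} show that the solutions of \eqref{eq:dual} are
\begin{equation}\label{eq:ab}
\alpha_t=G(0,t)\frac{1-\mu_t}{1-\mu_0},\qquad\beta_t=G(n,t)\frac{\mu_t}{\mu_n}.
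\end{equation}
These vectors are nonnegative and nonzero, and they give the formulas in the lemma. They do not depend on $D$, because \eqref{eq:dual} does not. It follows that $B_0-B_1$ increases strictly and continuously from $-\infty$ to $\infty$ as $D$ runs over $(0,1)$. Finally, concavity gives $B_1\ge H(\mu_0)/\mu_0=B_0/z_0$. So $B_0=B_1$ requires $z_0\ge1$, that is, $D\ge1/2$.
\end{proof}

\subsection{Dynamic Contracts}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
If the construction completes $\tau$ steps, it satisfies \eqref{eq:one}, so $c\le\cd_\tau$. Conversely, let $c\le\cd_\tau$ and take a contract satisfying \eqref{eq:one}. Enlarge each $\M_t$ to the polygon
\[
\{r\in[0,1]^2:r(\mu_i)\le u_i\text{ for all }i\le t\}.
\]
This leaves every $u_t$ unchanged and preserves \eqref{eq:one}. We compare the result with the greedy contract, whose menus have the same form.

\medskip
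\noindent\textbf{Step One: Describing menus by their frontiers.} The Pareto frontier of $\M_t$ starts at a point $a^t$ with the largest $r_1$. It can be written as
\[
\left\{a^t+\left(\int_0^xk_t(y)\,dy,\;-x\right):0\le x\le L_t\right\},
\]
where the exchange rate $k_t$ is nonincreasing and takes values in $\{z_0,\dots,z_t\}$. Set $k_t=z_t$ on $[L_t,1]$. Then
\[
U_t(\mu)=a^t(\mu)+\int_0^{L_t}\phi_{k_t(x)}(\mu)\,dx.
\]
Define $L(k)=\max\{x\le1:\int_0^xk\le1\}$. We have $L_t\le L(k_t)$. Equality holds if $a^t=(0,1)$, since the frontier ends only where $r_1=0$ or $r_0=1$.

Write $k_t^\sigma$ for the function equal to $k_t$ on $[0,\sigma)$ and to $z_{t+1}$ on $[\sigma,1]$. The payoff $r(\mu_{t+1})$ increases strictly along the frontier of $\M_t$ and ends at $U_t(\mu_{t+1})\ge u_{t+1}$. Any Pareto point of $\M_{t+1}$ off the line $r(\mu_{t+1})=u_{t+1}$ is, by convexity, a Pareto point of $\M_t$. This leaves two cases.
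\begin{itemize}
\item If $a^t(\mu_{t+1})\le u_{t+1}$, the line meets the old frontier at some position $\sigma\le L_t$. The new frontier follows the old one up to $\sigma$ and then follows the line. So $a^{t+1}=a^t$ and $k_{t+1}=k_t^\sigma$.
\item Otherwise the whole new frontier lies on the line, and $k_{t+1}=k_t^\sigma$ with $\sigma=0$. The affine function $a^{t+1}-a^t$ is nonpositive at $\mu_{t+1}$ and at $1$, and hence at $\mu_t$.
\end{itemize}
In both cases, \eqref{eq:bet} shows that $\E U_{t+1}(\mu_t)-u_t$ is at most
\[
\Phi_t(k_t,\sigma)=\mu_t\int_0^\sigma K\!\left(\frac{k_t(x)}{z_t}\right)dx+\big(L(k_t^\sigma)-\sigma\big)\kappa_1\mu_t-\int_\sigma^1\phi_{k_t(x)}(\mu_t)\,dx.
\]
Equality holds if $a^t=a^{t+1}=(0,1)$. The function $\Phi_t$ is continuous in $\sigma$. Each of its three terms, taken with its sign, weakly increases when $k_t$ is lowered pointwise subject to $k_t\ge z_t$.

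\medskip
\noindent\textbf{Step Two: The greedy contract has lower exchange rates.} We show by induction that the construction reaches $\M^*_t$ and that $k^*_t\le k_t$, for all $t\le\tau$. At $t=0$ both functions equal $z_0$.

Suppose the claim holds at $t\le n$. Every greedy frontier starts at $(0,1)$. The choices $v\in[\mu_{t+1},U^*_t(\mu_{t+1})]$ correspond, in increasing order, to the cut positions in $[0,L(k^*_t)]$, and larger $v$ give no further menus. The cut $\sigma$ of the comparison contract is among these positions, because $\sigma\le L(k_t)\le L(k^*_t)$. Moreover,
\[
\Phi_t(k^*_t,\sigma)\ge\Phi_t(k_t,\sigma)\ge c.
\]
So the greedy step succeeds with a smallest cut $\sigma^*\le\sigma$. Then $k^*_{t+1}=(k^*_t)^{\sigma^*}\le k_t^\sigma=k_{t+1}$.
\end{proof}

\section{Sufficiency of Scoring Rules}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Take a contract satisfying \eqref{eq:one} at $c=\cd_\tau$. Let $f$ be grid-linear, with $f(\mu_t)=u_t$ for $t\le n$, $f(1)=U_0(1)$, and a value $f(0)\ge U_n(0)$ to be chosen below. The $U_j$ are convex and nonincreasing in $j$. Therefore
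\[
U_j\le f\text{ on }[\mu_j,1]\text{ for }j\le n,\qquad U_{n+1}\le U_n\le f\text{ on }[0,1].
\]
Consequently $U_{t+1}(\mu_t^s)\le f(\mu_t^s)$ for every $t\le n$ and every outcome $s$ that does not overshoot, including $N$.

Suppose (A0) holds, and set $f(0)=1$. Every overshooting signal leads to belief $0$, where $U_{t+1}\le f$ as well. Hence $\Delta f(\mu_t)\ge c$ for all $t\le n$. By \eqref{eq:green} and \eqref{eq:box},
\[
cH(\mu_0)\le(1-\mu_0)+\mu_0U_0(1)-U_0(\mu_0)\le1-\mu_0.
\]

Suppose there is no overshooting signal, and set $f(0)=U_n(0)$. Again $\Delta f(\mu_t)\ge c$ for all $t\le n$, so
\[
cH(\mu_n)\le(1-\mu_n)U_n(0)+\mu_n-U_n(\mu_n)\le\mu_n.
\]

Finally, suppose no contrary signal is noisy. Every posterior reached from $\mu_n$ lies in $[0,\mu_n]\cup\{1\}$, so $G(n,t)=0$ for $t<n$. Since $U_n\ge U_{n+1}$, we have $\Delta U_n(\mu_n)\ge c$. Applying \eqref{eq:green} and \eqref{eq:box} to $U_n$ gives $cH(\mu_n)\le\mu_n$.
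\end{proof}

\section{Necessity of Dynamic Contracts}

\begin{proof}[Proof of Proposition~\ref{prop:strict}]
Let $c=\cs_\tau$. By Theorem~\ref{thm:static}, the hypothesis says that $cB_\theta<1$ whenever (A$\theta$) holds. Since $cB_\theta=1$ for some $\theta$, one of the two conditions fails. So there is an overshooting signal.

\medskip
\noindent\textbf{Step One.} We construct a contract that satisfies \eqref{eq:one}, strictly at $t=0$.

Because $n\ge2$, we have $\Delta(-H)=1$ at both $\mu_1$ and $\mu_2$. By \eqref{eq:left}, $H$ is not affine on $[0,\mu_1]$. It is concave with slope $B_1$ at $0$, so $cH(\mu_1)<cB_1\mu_1\le\mu_1$.

If (A0) fails, let $\varepsilon=0$. If (A0) holds, choose $\varepsilon\in(0,1-cB_0]$ with $cH(\mu_1)+\varepsilon(1-\mu_1)\le\mu_1$. Subtract $(\varepsilon,0)$ from every reward of the rule in Theorem~\ref{thm:static}. The resulting menu $\M$ is admissible. Its value is $U(\mu)=1-cH(\mu)-\varepsilon(1-\mu)$, and $\Delta U(\mu_t)=c$ for all $t\le n$.

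Let $r$ be the affine function with $r(0)=1$ and $r(\mu_1)=U(\mu_1)$. It is an admissible reward, since
\[
r_1=1-\frac{cH(\mu_1)+\varepsilon(1-\mu_1)}{\mu_1}\in[0,1].
\]
The function $r-U$ is concave, equals $\varepsilon$ at $0$, vanishes at $\mu_1$, and is not affine on $[0,\mu_1]$. So it is positive on $(0,\mu_1)$ and nonpositive on $[\mu_1,1]$.

Offer $\M\cup\{r\}$ at dates $0$ and $1$, and $\M$ afterward. No stopping payoff changes, so \eqref{eq:one} still holds. If (A0) fails, some signal leads from $\mu_0$ into $(0,\mu_1)$. If (A0) holds, some signal leads to $0$, and $\varepsilon>0$. In either case $r$ strictly raises the payoff after that signal, and the constraint at $t=0$ becomes strict.

\medskip
\noindent\textbf{Step Two.} Let $\tilde H$, $\tilde B_0$ and $\tilde B_1$ refer to the problem with prior $\mu_1$ and target $\tau-1$. The function $\tilde H$ is concave, grid-linear and affine on $[\mu_1,1]$, and $\Delta\tilde H(\mu_t)=-1$ for $1\le t\le n$. By \eqref{eq:right},
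\[
\eta:=-\Delta\tilde H(\mu_0)\le\frac{1-\mu_0}{1-\mu_1}<1.
\]
The equality case of \eqref{eq:green} gives
\[
\tilde H(\mu_i)=H(\mu_i)-(1-\eta)\,G(i,0).
\]
Since $G(0,0)\ge1$, we obtain $\tilde B_0=\tilde H(\mu_1)/(1-\mu_1)=\tilde H(\mu_0)/(1-\mu_0)<B_0$. Hence $c\tilde B_0<1$.

We also obtain $\tilde B_1\le B_1$, with strict inequality if $G(n,0)>0$. If (A1) holds, then $c\tilde B_1\le cB_1<1$. If (A1) fails, a noisy contrary signal leads from each $\mu_t$ into $(\mu_t,1)$. For $t\ge1$, the chain therefore moves with positive probability from $\mu_t$ to some $\mu_i$ with $i<t$. Thus $G(n,0)>0$, and again $c\tilde B_1<1$.

By Theorem~\ref{thm:static} and its proof, there are $\tilde c>c$ and a menu $\tilde\M$ with value $\tilde U=1-\tilde c\tilde H$. It satisfies $\Delta\tilde U(\mu_t)=\tilde c$ for $1\le t\le n$, and $\Delta\tilde U(\mu_0)\ge0$.

Let $(\M_t)$ be the contract from Step One. The menus $(1-\delta)\M_t+\delta\tilde\M$ are nested and admissible, with values $(1-\delta)U_t+\delta\tilde U$. For small $\delta>0$, they satisfy every inequality in \eqref{eq:one} strictly. They therefore sustain $\tau$ at a cost above $c$.
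\end{proof}

\section{The Worst-case Loss}

\begin{proof}[Proof of Theorem~\ref{thm:gap}, Part 1]
Take a contract satisfying \eqref{eq:one} at $c=\cd_\tau$. The ratio to be bounded is $\max\{cB_0,cB_1\}$.

\medskip
\noindent\textbf{Step One: A bound independent of $\tau$.} We have $\Delta U_t(\mu_t)\ge c$ for $t\le n$. Theorem~\ref{thm:static}, applied with one period and prior $\mu_t$, gives $c\le\kappa_0\min\{\mu_t,1-\mu_t\}$. Hence $m=c/\kappa_0$ satisfies $m\le\min\{1/z_0,z_n\}\le\rho^{n/2}$. By \eqref{eq:dual}, $\alpha_t,\beta_t\le1/\kappa_0$. Lemma~\ref{lem:threshold} and the inequality of arithmetic and geometric means give
\[
cB_0\le\sum_{t=0}^nm(1+z_t)\le\tau\rho^{n/2}+\sum_{t=0}^n\rho^t\le2\sum_{t=0}^n\rho^t\le\frac2{1-\rho}.
\]
The same bound holds for $cB_1$, because $m/z_t\le\rho^{n-t}$.

\medskip
\noindent\textbf{Step Two: Bounding the weights.} Convexity of $K$ at the points $\rho^2<\rho<1$ gives $(1+\rho)\kappa_1\le\rho\kappa_0+\kappa_2$. It follows that
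\[
\kappa_0+\kappa_1+\kappa_2\ge(2+\rho)\kappa_1,\qquad \kappa_0+\frac{\kappa_1}{\rho}+\frac{\kappa_2}{\rho^2}\ge(2+\rho)\frac{\kappa_1}{\rho}.
\]
Sum each system in \eqref{eq:dual} over $j$, keeping only the terms with $t\le n-2$ and $j-t\in\{0,1,2\}$. This yields
\begin{equation}\label{eq:three}
\frac{\kappa_1}{\rho}\sum_{t\le n-2}\alpha_t\le\frac{\tau}{2+\rho},\qquad \kappa_1\sum_{t\le n-2}\beta_t\le\frac{\tau}{2+\rho}.
\end{equation}

\medskip
\noindent\textbf{Step Three: The state-$0$ budget.} Split each noisy overshooting signal $s$ into two signals, with probabilities $(\lambda^s_1/\rho,\lambda^s_1)$ and $(\lambda^s_0-\lambda^s_1/\rho,0)$ in states $0$ and $1$. Mark the new technology with a hat. It has the same beliefs $\mu_t$ and satisfies (A0). For any $f$, we have $\hat\E f(\mu_t)=\E f^t(\mu_t)$, where $f^t$ is obtained by replacing $f$ with its chord on $[0,\mu_{t+1}]$. Since $f^t\ge f$ for convex $f$, our contract satisfies \eqref{eq:one} under the new technology. Proposition~\ref{prop:upper} gives $c\hat B_0\le1$.

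Now let $f=1-c\hat H$, so that $\E f^t(\mu_t)-f(\mu_t)=c$. For $t\ge n-1$ we have $f^t=f$, and so $\Delta f(\mu_t)=c$. For $t\le n-2$, let $r$ be the affine piece of $f$ on $[\mu_{t+1},\mu_t]$. Then $r\le f$ and $r_0\ge1-c\hat B_0\ge0$. On $[0,\mu_{t+1}]$,
\[
f^t(\mu)-f(\mu)\le f^t(\mu)-r(\mu)=(1-r_0)\left(1-\frac{\mu}{\mu_{t+1}}\right)\le\frac{\phi_{z_{t+1}}(\mu)}{z_{t+1}},
\]
while $f^t=f$ elsewhere. By \eqref{eq:bet}, $\Delta f(\mu_t)\ge c-(\kappa_1/\rho)(1-\mu_t)$.

Apply \eqref{eq:green} to $f$ with $i=0$, under the original technology. Its right side is $c\hat H(\mu_0)\le1-\mu_0$. Dividing by $1-\mu_0$ and using \eqref{eq:ab} and \eqref{eq:three}, we get
\[
cB_0\le1+\frac{\kappa_1}{\rho}\sum_{t\le n-2}\alpha_t\le1+\frac{\tau}{2+\rho}.
\]

\medskip
\noindent\textbf{Step Four: The state-$1$ budget.} Now let $f$ be the greatest convex function with $f(0)\le U_n(0)$, $f(1)\le1$, and $f(\mu_t)\le u_t$ for $t\le n$. It interpolates linearly between the points at which these constraints bind, which include $0$ and $1$. Since $U_n$ satisfies the constraints, $U_n\le f$. Thus $f(\mu_n)=u_n$, and $\Delta f(\mu_t)\ge c$ for $t\ge n-1$.

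Fix $t\le n-2$, and let $j>t$ be the first index with $f(\mu_j)=u_j$. On $[\mu_j,\mu_t]$, $f$ coincides with an affine function $r\le f$, and $r_1\le1$. Let $g$ equal $f-r$ on $[\mu_t,1]$ and $0$ elsewhere. Then $g$ is convex and nonnegative, and $r+g\le f$. We claim that
\begin{equation}\label{eq:major}
U_j\le r+g+\phi_{z_j}.
\end{equation}
On $[\mu_j,1]$, the right side equals $f$. It dominates the convex function $U_j$ at the binding points in that interval, and hence throughout it. On $[0,\mu_j]$, the right side is affine and equals $u_j$ at $\mu_j$. By \eqref{eq:box}, its value at $0$ satisfies
\[
r_0+z_j\ge r_0+z_jr_1=\frac{u_j}{1-\mu_j}\ge U_j(0).
\]
Convexity of $U_j$ completes the proof of \eqref{eq:major}.

The function $\E g$ is convex, nonnegative and zero at $0$, so it is nondecreasing. Also $\mu_{j-1}\le\mu_t$ and $u_{j-1}\ge r(\mu_{j-1})$. Constraint \eqref{eq:one} at $j-1$, together with \eqref{eq:major} and \eqref{eq:bet}, gives
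\[
c\le\E g(\mu_{j-1})+\kappa_1\mu_{j-1}\le\E g(\mu_t)+\kappa_1\mu_t\le\Delta f(\mu_t)+\kappa_1\mu_t.
\]
Apply \eqref{eq:green} to $f$ with $i=n$. Its right side is at most $\mu_n$ by \eqref{eq:box}. Dividing by $\mu_n$ and using \eqref{eq:ab} and \eqref{eq:three}, we get
\[
cB_1\le1+\kappa_1\sum_{t\le n-2}\beta_t\le1+\frac{\tau}{2+\rho}.
\]

Finally, let $b$ be the minimum in the statement. Then $(1-\rho)(b-1)\le2$ and $(2+\rho)(b-1)\le\tau$. Adding these gives $b\le(\tau+5)/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}, Parts 2 and 3]
Let $D=1/2$, $S=\{L,R\}$ and $\rho=1-\varepsilon$. Set
\[
(\lambda^N_0,\lambda^N_1)=(\varepsilon,\varepsilon\rho),\qquad(\lambda^L_0,\lambda^L_1)=(1/4,\rho^2/4),
\]
and give $R$ the remaining probability in each state. Then $\ell_L=\rho^2$, and $\ell_R=1+\frac23\varepsilon+O(\varepsilon^2)$ lies in $(1,1/\rho)$ for small $\varepsilon$. So $\kappa_i=0$ unless $i\in\{0,1\}$, and
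\[
\kappa_0=\frac{1-\rho^2}{4}+\varepsilon^2\sim\frac\varepsilon2,\qquad\kappa_1=\frac{\rho\varepsilon}{4}\sim\frac\varepsilon4,\qquad\kappa_1\le\frac{\kappa_0}{2}.
\]
For each fixed $t$, $\mu_t\to1/2$ as $\varepsilon\to0$.

Consider the menus $\M_t=\{(0,1)\}\cup\{(z_j,0):t\le j\le\tau\}$, a time-shifted version of the myopic-incentive contract of LL. They have $U_t(\mu)=\mu+\phi_{z_t}(\mu)$. By \eqref{eq:bet}, the left side of \eqref{eq:one} equals $\kappa_1\mu_t$. Hence $\cd_\tau\ge\kappa_1\mu_n$.

For scoring rules, system \eqref{eq:nu} reads
\begin{equation}\label{eq:ex}
\kappa_0\nu_t+\kappa_1\nu_{t+1}=1/\mu_t\ge2\qquad(0\le t\le n,\ \nu_{n+1}=0).
\end{equation}
Summing over $t$ gives $(\kappa_0+\kappa_1)B_1\ge2\tau$. Therefore
\[
\frac{\cd_\tau}{\cs_\tau}\ge\frac{2\tau\kappa_1\mu_n}{\kappa_0+\kappa_1}\longrightarrow\frac\tau3\qquad\text{as }\varepsilon\to0,
\]
which proves Part 2.

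For Part 3, take $\tau=3$ and add the three relations in \eqref{eq:ex} with weights $4$, $2$ and $3$. Since $\kappa_1\le\kappa_0/2$, each $\nu_j$ has coefficient at most $4\kappa_0$. Thus $4\kappa_0B_1\ge18$, and $\cs_3\le2\kappa_0/9\sim\varepsilon/9$. Let $c=\kappa_1\mu_{T-1}\sim\varepsilon/8$. For small $\varepsilon$,
\[
\cs_3<c\le\cd_T\le\cd_2=\cs_2.
\]
So a dynamic contract induces $T$ periods of effort, and the best scoring rule induces exactly two.
\end{proof}

\end{document}
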